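\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumitem,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Symmetry breaking and asymptotic symmetry for nonnegative solutions of parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study nonnegative solutions of reflection-symmetric parabolic equations on bounded domains under Dirichlet boundary conditions, with no uniform positivity assumption. In every dimension we construct an autonomous equation having a bounded positive entire solution that is not symmetric at any time. This answers a question of F\"oldes and Pol\'a\v{c}ik in the negative. For nonautonomous equations on a class of domains that includes all convex symmetric ones, we prove that every bounded nonnegative solution is nevertheless asymptotically symmetric. We also show that an exponentially decaying forcing can destroy this property. The results are illustrated by the diffusive logistic equation with constant-yield harvesting.
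\end{abstract}

\section{Introduction}

Positive solutions of diffusion equations tend to inherit the symmetry of their domain. For elliptic Dirichlet problems this is the theorem of Gidas, Ni and Nirenberg \cite{GNN}, extended to nonsmooth domains by Berestycki and Nirenberg \cite{BN}. For parabolic problems there are two counterparts. Bounded entire solutions, that is, solutions defined for all $t\in\R$, are symmetric at every time \cite{Babin94,BS}. Bounded solutions defined for $t>0$ become symmetric as $t\to\infty$ \cite{Babin94,BS,HP,P07}. These results rest on the method of moving hyperplanes. In general they need a hypothesis that keeps the solution, or at least one of its limit profiles, away from zero inside the domain.

Such a hypothesis can fail when the reaction term is negative at zero, as it is in population models with constant-yield harvesting \cite{OSS}. There may then be nonnegative equilibria with interior zeros, for instance $1+\cos x$ for $u''+u-1=0$ on $(-3\pi,3\pi)$; see \cite{P12,PT} for examples in the plane. Pol\'a\v{c}ik \cite{P12} proved that these equilibria are still symmetric. F\"oldes and Pol\'a\v{c}ik \cite{FP15} then studied the autonomous parabolic problem. They showed that a bounded nonnegative entire solution is symmetric unless it emanates, at $t=-\infty$, from an equilibrium with interior zeros. Whether \emph{all} bounded nonnegative entire solutions are symmetric was posed as an open problem in \cite[Section 1]{FP15}.

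We consider the problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&u_t=\Delta u+f(x,t,u,\nabla u) &&\text{in }\Omega\times J,\\
&u=0 &&\text{on }\partial\Omega\times J.
\end{aligned}
\right.
\end{equation}
Here $J$ is an interval and $x=(x_1,x')$. The bounded domain $\Omega\subset\R^n$ is convex in $x_1$ and symmetric about $\{x_1=0\}$. The function $f$ is independent of $x_1$ and even in $u_{x_1}$. A \emph{solution} is always a nonnegative classical solution that is continuous up to the boundary, and \emph{even} means even in $x_1$. Our aim is to decide how much symmetry survives without uniform positivity. We state the results separately for autonomous, nonautonomous and asymptotically symmetric equations.

\medskip

{\it Autonomous equations.}
Let $g_0$ satisfy the following conditions:
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $g_0\in C^\infty(\R)$, $g_0(0)<0$, and $g_0(b)=0>g_0'(b)$ for some $b>0$.
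\item $G_0(s):=\int_0^s g_0$ is negative on $(0,b)$, and $G_0(b)=0$.
\end{enumerate}
An example is $g_0(u)=u(1-u)-\frac3{16}$.

\begin{theorem}\label{thm1}
Assume (A1)--(A2). For every sufficiently small $\delta>0$ there is $\ell>0$ such that the following hold.
\begin{itemize}
\item[(a)] The problem
\begin{equation}\label{oneD}
u_t=u_{xx}+g_0(u)+\delta\quad\text{in }(-\ell,\ell)\times\R,\qquad u(\pm\ell,t)=0,
\end{equation}
has a bounded entire solution $U$, positive in $(-\ell,\ell)\times\R$, with
\[
U(-x,t)<U(x,t)\qquad\text{for all }0<x<\ell,\ t\in\R.
\]
As $t\to-\infty$, $U(\cdot,t)$ converges to an even equilibrium whose interior zeros are $\pm\ell/3$.
\item[(b)] Let $n\ge2$ and let $\Sigma\subset\R^{n-1}$ be any smooth bounded domain. There is a continuous function $f=f(x',u)$, smooth for $x'\in\Sigma$ and with $f_u$ bounded, such that \eqref{main} on $\Omega=(-\ell,\ell)\times\Sigma$ has a bounded positive entire solution that is not even at any time.
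\end{itemize}
\end{theorem}

The nonlinearity in \eqref{oneD} may be cut off outside the range of $U$, and then both examples satisfy the hypotheses of \cite{FP15}. So the problem posed there has a negative answer in every dimension. This contrasts with the case of a strictly positive equilibrium, whose unstable manifold is symmetric \cite{Babin95}.

The equilibrium in (a) has three humps. Let $\mu_1>\mu_2>\cdots$ be the eigenvalues of its linearization. We let a solution leave the equilibrium along the third eigenfunction, which is even and vanishes at the two interior zeros. Positivity at these zeros is then decided by a term of order $e^{2\mu_3t}$. When the humps are long, we show that this term has the favourable sign and that $2\mu_3<\mu_2$. The odd mode, of size $e^{\mu_2t}$, can therefore be added near $t=-\infty$ without violating positivity.

\medskip

{\it Nonautonomous equations.}
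For $t$-dependent $f$, Pol\'a\v{c}ik \cite{P07} proved asymptotic symmetry when at least one limit profile is strictly positive. Without this assumption he obtained symmetry on a part of $\Omega$, about a hyperplane that need not be $\{x_1=0\}$. The assumption was removed in \cite{FP15} for autonomous $f$, by an argument that uses the equilibria. We remove it for arbitrary time dependence, provided that the caps $\Omega\cap\{x_1>\lambda\}$ are connected. The hypotheses (B1)--(B3) are listed in Section \ref{sec3}, and (B1) holds for every bounded convex symmetric domain.

\begin{theorem}\label{thm2}
Assume (B1)--(B3). Then the following hold.
\begin{itemize}
\item[(a)] Every bounded solution of \eqref{main} with $J=(0,\infty)$ satisfies
\[
\sup_{x\in\Omega}|u(x_1,x',t)-u(-x_1,x',t)|\to0\qquad\text{as }t\to\infty.
\]
\item[(b)] For every bounded entire solution, the same quantity also tends to zero as $t\to-\infty$.
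\end{itemize}
\end{theorem}

In particular, time-periodic solutions are even, and the asymmetry in Theorem \ref{thm1} is necessarily transient. We do not know whether Theorem \ref{thm2} remains true when the caps are disconnected.

\medskip

{\it Asymptotically symmetric equations.}
Suppose that a nonsymmetric forcing $k(x,t)$, with $k\to0$ as $t\to\infty$, is added to the equation. Asymptotic symmetry is known to persist if $f$ is autonomous \cite{FP15}, or if all limit profiles are strictly positive \cite{FP12}. An example in \cite{FP12} shows that one positive limit profile is not enough for the full conclusion of that paper, which is evenness together with monotonicity. Theorem \ref{thm1} yields an example in which a strictly positive limit profile is not even.

\begin{theorem}\label{thm3}
For every $n\ge1$ and $\gamma>0$ there are $\Omega$ and $f=f(x',t,u)$ satisfying (B1)--(B3), and a continuous function $k$ with $|k(x,t)|\le Ce^{-\gamma t}$, such that
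\begin{equation}\label{forced}
u_t=\Delta u+f(x',t,u)+k(x,t)\quad\text{in }\Omega\times(0,\infty),\qquad u=0\quad\text{on }\partial\Omega\times(0,\infty),
\end{equation}
has a bounded positive solution with the following property. Along a sequence $t_j\to\infty$, $u(\cdot,t_j)$ converges uniformly to a function that is positive in $\Omega$ and not even.
\end{theorem}

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, in that order. Section \ref{sec5} specializes the results to harvesting models.

\section{Autonomous equations}\label{sec2}

In this section (A1)--(A2) are in force, $\delta>0$ is small, and $g=g_0+\delta$. We write $h_0=-g_0(0)$ and $h=-g(0)$, and we fix $M>b$ with $g_0(M)<0$. For small $\delta$ we have $h>0$ and $g(M)<0$.

\subsection{A periodic equilibrium and its linearization}

Choose $b_1\in(0,b)$ and $\kappa>0$ with $g_0'\le-\kappa^2$ on $[b_1,b]$. By (A1)--(A2), $G_0(s)\le-cs$ on $[0,b_1]$ for some $c>0$. For $\delta<c$, the function $G(s)=G_0(s)+\delta s$ is therefore negative on $(0,b_1]$, strictly increasing on $[b_1,b]$, and positive at $b$. Its first positive zero $b_\delta$ lies in $(b_1,b)$, and $g(b_\delta)>0$.

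Let $\psi$ solve
\[
\psi''+g(\psi)=0,\qquad \psi(0)=\psi'(0)=0.
\]
Since $\psi'^2=-2G(\psi)$, the function $\psi$ increases from $0$ to $b_\delta$ on a bounded interval $[0,p]$, and $\psi'(p)=0$. It is even about every multiple of $p$, hence $2p$-periodic. Its zeros are the multiples of $2p$, where $\psi''=h$.

Let $\Psi$ be the solution of the same initial value problem with $\delta=0$. It is even, $\Psi'>0$ on $(0,\infty)$, and $\Psi(\infty)=b$. By continuous dependence, $\psi\to\Psi$ in $C^2_{\rm loc}(\R)$ and $p\to\infty$ as $\delta\to0$. Long plateaus of this kind produce very small eigenvalues, as in the theory of metastable patterns \cite{CP}.

Set
\[
q=g'(\psi),\qquad r=-\tfrac12g''(\psi),\qquad Ly=y''+qy,
\]
and define $q_0,r_0,L_0$ in the same way from $g_0$ and $\Psi$. Then $L\psi'=0$ and $L_0\Psi'=0$. We repeatedly use Green's formula
\begin{equation}\label{green}
\int_{\alpha_1}^{\alpha_2}(y_1Ly_2-y_2Ly_1)\,dx=\big[y_1y_2'-y_2y_1'\big]_{\alpha_1}^{\alpha_2}.
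\end{equation}
A solution of $Ly=\nu y$ is called \emph{normalized} if $y(0)^2+y'(0)^2=h^2$ and $y'(0)\ge0$. For example, $\psi'$ is normalized.

\begin{lemma}\label{decay}
Let $0\le\nu\le\max_{[0,b]}|g_0'|$, and let $y$ be a normalized solution of $Ly=\nu y$ with $y(p)y'(p)=0$. Then $|y(x)|\le Ce^{-\kappa x}$ on $[0,p]$, where $C$ is independent of $\nu$ and of small $\delta$. If $\nu\to0$ as $\delta\to0$, then $y\to\Psi'$ in $C^1_{\rm loc}([0,\infty))$.
\end{lemma}

\begin{proof}
Fix $R>0$ with $\Psi(R)>b_1$. For small $\delta$ we have $p>R$ and $\nu-q\ge\kappa^2$ on $[R,p]$. On $[0,R]$, $y$ is uniformly bounded by the normalization. On $[R,p]$, the maximum principle with a Dirichlet or Neumann condition at $p$ gives
\[
|y(x)|\le|y(R)|\frac{\cosh\kappa(p-x)}{\cosh\kappa(p-R)}\le2|y(R)|e^{-\kappa(x-R)}.
\]
This proves the bound. Applied to $y=\psi'$, it shows that $\Psi'$ decays exponentially.

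Now let $\nu\to0$. Any subsequential limit $y_0$ of $y$ is an exponentially decaying solution of $L_0y_0=0$. By the equation, $y_0'$ and $\Psi''$ also tend to zero at infinity. The Wronskian of $y_0$ and $\Psi'$ is constant, so it vanishes. Thus $y_0$ is a multiple of $\Psi'$, and the normalization gives $y_0=\Psi'$.
\end{proof}

From now on we work on $I=(0,6p)$. A function on $I$ is called \emph{symmetric} if it is invariant under $x\mapsto6p-x$. Let $\mu_1>\mu_2>\cdots$ be the Dirichlet eigenvalues of $L$ on $I$, with normalized eigenfunctions $\phi_1,\phi_2,\dots$. By Sturm--Liouville theory, $\phi_1$ is positive and symmetric, while $\phi_2$ is antisymmetric and positive on $(0,3p)$.

Let $\mu$ be the principal Dirichlet eigenvalue of $L$ on $(0,2p)$, and $\phi$ the normalized eigenfunction. As a solution of $L\phi=\mu\phi$ on $\R$, $\phi$ is even about the odd multiples of $p$ and odd about the even multiples. So $\phi$ is a symmetric Dirichlet eigenfunction on $I$ with exactly two interior zeros. Hence
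\[
\mu=\mu_3,\qquad\phi=\phi_3,\qquad|\phi'(2p)|=|\phi'(4p)|=h.
\]

\begin{lemma}\label{gap}
We have $\mu>0$, $\lim_{\delta\to0}\mu=0$ and $\liminf_{\delta\to0}\mu_2>0$. In particular, $\mu_3<2\mu<\mu_2$ for small $\delta$.
\end{lemma}

\begin{proof}
Formula \eqref{green} on $[0,p]$ gives
\[
\mu\int_0^p\psi'\phi\,dx=-\phi(p)\psi''(p)=\phi(p)g(b_\delta)>0.
\]
Thus $0<\mu\le\max q$, and Lemma \ref{decay} gives $\phi(p)\le Ce^{-\kappa p}$. The functions $\phi$ and $\psi'$ are nonnegative on $[0,p]$, and both are at least $h_0x/2$ on an interval $[0,x_0]$ independent of $\delta$. The integral is therefore bounded away from zero, and $\mu\to0$.

Let $Q(y)=\int_\R(q_0y^2-y'^2)\,dx$. In the sense of distributions, $L_0|\Psi'|$ is $2h_0$ times the Dirac mass at the origin. For $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$, it follows that
\[
Q(|\Psi'|+\varepsilon\zeta)=4h_0\varepsilon+\varepsilon^2Q(\zeta),
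\]
which is positive for small $\varepsilon>0$. By density, $Q(\chi)>0$ for some $\chi\in C_c^\infty(\R)$. The number $\mu_2$ is the principal Dirichlet eigenvalue of $L$ on $(0,3p)$. Using $\chi(\cdot-2p)$ in the Rayleigh quotient, together with the periodicity of $q$, we obtain $\liminf_{\delta\to0}\mu_2\ge Q(\chi)/\|\chi\|_{L^2}^2>0$.
\end{proof}

By Lemma \ref{gap}, $2\mu$ is not an eigenvalue. Hence the problem
\begin{equation}\label{weq}
(L-2\mu)w=r\phi^2\quad\text{in }I,\qquad w(0)=w(6p)=0,
\end{equation}
has a unique solution, which is symmetric. Put $m:=w(2p)=w(4p)$. The next computation is the main step of the construction.

\begin{proposition}\label{key}
As $\delta\to0$, $m\to\frac47h_0$. In particular, $m>h/2$ for small $\delta$.
\end{proposition}

\begin{proof}
Let $Y$ and $Z$ be normalized solutions of $Ly=2\mu y$ with $Y'(p)=0$ and $Z(p)=0$. Then $Y$ is even and $Z$ is odd about $p$. Lemma \ref{decay} applies to $\psi',\phi,Y$ and $Z$. All four converge to $\Psi'$ and have a common exponential bound on $[0,p]$. In particular, $Y'(0)\to h_0$ and $Z'(0)\to h_0$.

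\medskip
{\noindent\it Step 1.}
Formula \eqref{green} on $[0,p]$ yields
\[
hY(0)=\mu\int_0^p\phi Y\,dx,\qquad hZ(0)=2\mu\int_0^p\psi'Z\,dx.
\]
By dominated convergence, both integrals tend to $\int_0^\infty\Psi'^2\,dx>0$. Hence $Z(0)\ne0$ for small $\delta$, and
\begin{equation}\label{ratio}
Y(0)/Z(0)\to\tfrac12.
\end{equation}
Next, $q_0'=-2r_0\Psi'$ and $q_0\Psi'=-\Psi'''$. An integration by parts gives
\[
2\int_0^\infty r_0\Psi'^3\,dx=2\int_0^\infty q_0\Psi'\Psi''\,dx=-2\int_0^\infty\Psi'''\Psi''\,dx=h_0^2.
\]
Therefore
\begin{equation}\label{Slim}
S:=\int_0^pr\phi^2Y\,dx\to\tfrac12h_0^2.
\end{equation}

\medskip
{\noindent\it Step 2.}
The function $r\phi^2$ is even about every multiple of $p$, and $w(0)=w'(3p)=0$. We apply \eqref{green} with $y_2=w$ three times: with $y_1=Y(\cdot-2p)$ on $[2p,3p]$, with $y_1=Y$ on $[0,2p]$, and with $y_1=Z$ on $[0,2p]$. By \eqref{weq}, this gives
\begin{align*}
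S&=mY'(0)-Y(0)w'(2p),\\
2S&=Y(0)w'(2p)+mY'(0)-Y(0)w'(0),\\
0&=Z(0)w'(2p)+mZ'(0)+Z(0)w'(0).
\end{align*}
Eliminating $w'(0)$ and $w'(2p)$, we find
\[
4S=m\Big(3Y'(0)+Z'(0)\frac{Y(0)}{Z(0)}\Big).
\]
By \eqref{ratio} and \eqref{Slim}, the left side tends to $2h_0^2$ and the bracket tends to $\frac72h_0$. The claim follows.
\end{proof}

\subsection{Nonsymmetric entire solutions}

We now fix $\delta$ so small that $0<2\mu<\mu_2$ and $m>h/2$. Constants may depend on $\delta$. Let $X=H^2(I)\cap H_0^1(I)$, with the equivalent norm $\|v\|=\|(\mu_1+1-L)v\|_{L^2}$. Then $X\hookrightarrow C^1(\overline I)$. Since $\phi_1$ has simple zeros at both endpoints,
\begin{equation}\label{hopf}
|v|\le C\|v\|\,\phi_1\quad\text{on }I,\qquad v\in X.
\end{equation}
The function $\psi+v$ solves $u_t=u_{xx}+g(u)$ if and only if
\begin{equation}\label{veq}
v_t=Lv+\mathcal N(v),\qquad\mathcal N(v):=g(\psi+v)-g(\psi)-qv.
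\end{equation}
As $H^2(I)$ is an algebra and $g$ is smooth, $\mathcal N$ maps $X$ into $X$. On bounded sets it satisfies
\begin{equation}\label{Nest}
\|\mathcal N(v)-\mathcal N(\tilde v)\|\le C(\|v\|+\|\tilde v\|)\|v-\tilde v\|,\qquad\|\mathcal N(v)+rv^2\|\le C\|v\|^3.
\end{equation}

The following lemma is a form of the Lyapunov--Perron construction; see \cite[Chapter 5]{Henry}. We include the proof because we need uniform constants. Write $\mathcal C_T=C((-\infty,T],X)\cap C^1((-\infty,T],L^2(I))$.

\begin{lemma}\label{LP}
Let $A>0$ and $T_0\le0$, and suppose that $\gamma>0$ is not an eigenvalue of $L$. There are $T\le T_0$ and $C_*>0$ with the following property. Let $z\in\mathcal C_{T_0}$, suppose that $E:=Lz+\mathcal N(z)-z_t$ is continuous with values in $X$, and assume that
\[
\|z(t)\|\le Ae^{\mu t},\qquad\|E(t)\|\le Ae^{\gamma t}\qquad(t\le T_0).
\]
Then \eqref{veq} has a solution $v\in\mathcal C_T$ with $\|v(t)-z(t)\|\le C_*e^{\gamma t}$ for $t\le T$. If $z$ is symmetric, so is $v$.
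\end{lemma}

\begin{proof}
Let $\eta$ be the distance from $\gamma$ to the spectrum of $L$, and let $\Pi$ be the spectral projection for the eigenvalues larger than $\gamma$. For continuous $H:(-\infty,T]\to X$ with $|H|_\gamma:=\sup_{t\le T}e^{-\gamma t}\|H(t)\|<\infty$, define
\[
\mathcal KH(t)=\int_{-\infty}^te^{(t-s)L}(1-\Pi)H(s)\,ds-\int_t^Te^{(t-s)L}\Pi H(s)\,ds.
\]
The eigenfunctions are orthogonal in $X$, so $|\mathcal KH|_\gamma\le\frac2\eta|H|_\gamma$. Moreover, $y=\mathcal KH$ belongs to $\mathcal C_T$ and solves $y_t=Ly+H$.

Put $C_*=4A/\eta$. By \eqref{Nest}, there is $T\le T_0$, independent of $z$, such that $\mathcal N$ has Lipschitz constant at most $\eta/4$ on the ball of radius $Ae^{\mu T}+C_*e^{\gamma T}$ in $X$. Then
\[
y\mapsto\mathcal K\big(E+\mathcal N(z+y)-\mathcal N(z)\big)
\]
maps $\{|y|_\gamma\le C_*\}$ into itself and is a contraction with constant $\frac12$. If $y$ is its fixed point, then $v=z+y$ solves \eqref{veq}. When $z$ is symmetric, the map preserves symmetric functions.
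\end{proof}

\begin{proposition}\label{positive}
Suppose that $v(t)=e^{\mu t}\phi+e^{2\mu t}w+o(e^{2\mu t})$ in $X$ as $t\to-\infty$. Then $\psi+v(t)>0$ in $I$ for all sufficiently negative $t$.
\end{proposition}

\begin{proof}
Write $\varepsilon=e^{\mu t}$. Near $x=0$ we have $\psi\ge0$, $\phi\ge hx/2$ and $|v-\varepsilon\phi|\le C\varepsilon^2x$. So $\psi+v>0$ on a fixed interval $(0,x_0)$ for small $\varepsilon$. The same holds near $6p$, because $\phi$ is symmetric.

Since $m>h/2$, there is $\eta\in(0,h/2)$ with
\[
(h+\eta)^2<4\big(\tfrac h2-\eta\big)(m-\eta).
\]
Let $s$ be the distance from $x$ to $\{2p,4p\}$. For all sufficiently small $s$ and $\varepsilon$,
\[
\psi+v\ge\big(\tfrac h2-\eta\big)s^2-(h+\eta)s\varepsilon+(m-\eta)\varepsilon^2>0,
\]
because the quadratic form is positive definite. Away from the four points $0,2p,4p,6p$, the function $\psi$ is bounded below by a positive constant, and $v\to0$ uniformly.
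\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We add the modes $\phi_3$, $\phi_2$ and $\phi_1$ one after another.

\medskip
{\noindent\it Step 1: a symmetric solution.}
Let $z=e^{\mu t}\phi+e^{2\mu t}w$. By \eqref{weq} and \eqref{Nest}, its residual satisfies
\[
E=e^{2\mu t}r\phi^2+\mathcal N(z)=O(e^{3\mu t})\quad\text{in }X.
\]
Choose $\gamma_0\in(2\mu,\min\{3\mu,\mu_2\})$, which is not an eigenvalue. Lemma \ref{LP} gives a symmetric solution of \eqref{veq} of the form
\[
v_0(t)=e^{\mu t}\phi+e^{2\mu t}w+O(e^{\gamma_0t}).
\]

\medskip
{\noindent\it Step 2: breaking the symmetry.}
Let $z=v_0+e^{\mu_2t}\phi_2$. Then $E=\mathcal N(z)-\mathcal N(v_0)=O(e^{(\mu+\mu_2)t})$. Choose $\gamma_1\in(\mu_2,\min\{\mu_1,\mu+\mu_2\})$. Lemma \ref{LP} gives a solution
\begin{equation}\label{v1}
v_1(t)=v_0(t)+e^{\mu_2t}\phi_2+O(e^{\gamma_1t}).
\end{equation}
Since $\mu_2>2\mu$, Proposition \ref{positive} applies to $v_1$. Hence there is $T_1\le0$ such that $\psi+v_1(t)>0$ in $I$ for $t\le T_1$.

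\medskip
{\noindent\it Step 3: continuation to all times.}
Because $g(0)<0$, the equation does not automatically preserve positivity. We use the first mode to lift the solution above $\psi$. For $\tau\ge0$ and $t\le T_1$, let
\[
z^\tau(t)=v_1(t-\tau)+e^{\mu_1t}\phi_1.
\]
Then $\|z^\tau(t)\|\le Ae^{\mu t}$, and by \eqref{Nest} the residual is bounded by $Ae^{(\mu+\mu_1)t}$, with $A$ independent of $\tau$. Lemma \ref{LP} gives solutions $v^\tau$ on a common interval $(-\infty,T]$ with
\begin{equation}\label{vtau}
\|v^\tau(t)-z^\tau(t)\|\le C_*e^{(\mu+\mu_1)t}.
\end{equation}
By \eqref{hopf} and $\psi<b<M$, we can decrease $T$, independently of $\tau$, so that
\[
v^\tau(t)\ge v_1(t-\tau)+\tfrac12e^{\mu_1t}\phi_1,\qquad\psi+v^\tau(t)\le M\qquad(t\le T).
\]
In particular $\psi+v^\tau(t)>0$ in $I$ for $t\le T$. Using \eqref{hopf} again,
\[
v^\tau(T)\ge\big(\tfrac12e^{\mu_1T}-Ce^{\mu(T-\tau)}\big)\phi_1.
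\]
Fix $\tau$ so large that the bracket is positive, and put $\hat U=\psi+v^\tau$. By parabolic regularity, $\hat U$ is a classical solution. We have $\psi<\hat U(\cdot,T)\le M$ in $I$, where $\psi$ is an equilibrium and $M$ is a supersolution. By the comparison principle, $\hat U$ extends to all $t>T$, with $\psi<\hat U\le M$ there. Thus $\hat U$ is a bounded positive entire solution, and $\hat U(\cdot,t)\to\psi$ as $t\to-\infty$.

Let $W(x,t)=\hat U(x,t)-\hat U(6p-x,t)$ for $0\le x\le3p$. The functions $\psi$, $v_0$ and $\phi_1$ are symmetric. So \eqref{v1} and \eqref{vtau} give
\[
W(\cdot,t)=2e^{\mu_2(t-\tau)}\phi_2+o(e^{\mu_2t})\quad\text{in }C^1([0,3p])\text{ as }t\to-\infty.
\]
Both $W$ and $\phi_2$ vanish at $0$ and $3p$, and these zeros of $\phi_2$ are simple. Hence $W>0$ in $(0,3p)$ for all sufficiently negative $t$. Since $W$ solves a linear parabolic equation with bounded coefficients, the strong maximum principle gives $W>0$ for all $t$. Part (a) follows with $\ell=3p$ and $U(x,t)=\hat U(3p-x,t)$.

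\medskip
{\noindent\it Step 4: higher dimensions.}
Let $\bar g\in C_c^\infty(\R)$ agree with $g$ on $[0,M]$. Let $\varphi>0$ be a principal Dirichlet eigenfunction of $\Sigma$, with $-\Delta\varphi=\sigma\varphi$. Define
\[
f(x',u)=\varphi(x')\,\bar g\Big(\frac u{\varphi(x')}\Big)+\sigma u\quad(x'\in\Sigma),\qquad f(x',u)=\sigma u\quad(x'\in\partial\Sigma).
\]
This function is continuous because $\bar g$ is bounded, and $|f_u|\le\|\bar g'\|_\infty+\sigma$. Direct substitution shows that $\varphi(x')U(x_1,t)$ solves \eqref{main} on $(-\ell,\ell)\times\Sigma$. This proves (b).
\end{proof}

\section{Nonautonomous equations}\label{sec3}

We use the notation
\begin{gather*}
\ell=\sup_{x\in\Omega}x_1,\qquad\Omega_\lambda=\{x\in\Omega:x_1>\lambda\},\\
P_\lambda x=(2\lambda-x_1,x'),\qquad V_\lambda u(x,t)=u(P_\lambda x,t)-u(x,t).
\end{gather*}
The hypotheses of this section are as follows.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
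\item $\Omega\subset\R^n$ is a bounded domain, convex in $x_1$, with $P_0\Omega=\Omega$. The set $\Omega_\lambda$ is connected for each $\lambda\in[0,\ell)$. There is $\varsigma<1$ such that $|\Omega\cap B_\rho(x)|\le\varsigma|B_\rho(x)|$ for all $x\in\partial\Omega$ and all $\rho$ below a fixed radius.
\item $f$ is continuous on $\overline\Omega\times\R\times[0,\infty)\times\R^n$, the function $f(\cdot,\cdot,0,0)$ is bounded, and for some $\beta>0$,
\[
|f(x,t,u,\xi)-f(x,t,\tilde u,\tilde\xi)|\le\beta(|u-\tilde u|+|\xi-\tilde\xi|).
\]
\item $f$ is independent of $x_1$ and even in $\xi_1$.
\end{enumerate}

For an open set $O\subset\R^{n+1}$, let $\mathcal S(O)$ be the set of $w\in W^{2,1}_{n+3,\rm loc}(O)$ such that
\begin{equation}\label{ineq}
|w_t-\Delta w|\le\beta(|w|+|\nabla w|)\quad\text{a.e. in }O.
\end{equation}
Such a function and its spatial gradient are continuous. It solves a linear equation $w_t=\Delta w+\mathbf b\cdot\nabla w+cw$ with $|\mathbf b|,|c|\le\beta$, so the strong maximum principle applies to it.

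We quote two results. The first is due to Pol\'a\v{c}ik \cite[Section 3.2]{P07}; it is a special case of the statements recalled in \cite[Section 3.1]{FP15}. We write $w^-=\max\{-w,0\}$.

\begin{lemma}\label{persist}
There are positive constants $\sigma_0$, $\sigma(\rho)$ and $\vartheta(\rho,d)$, depending only on $n,\beta,\Omega$ and the indicated positive parameters, with the following property. Let $G\subset\Omega$ be open. Let $w\in\mathcal S(G\times(\tau,\infty))$ be continuous on $\overline G\times[\tau,\infty)$ and nonnegative on $\partial G\times[\tau,\infty)$. Then
\[
\|w^-(\cdot,t)\|_{L^\infty(G)}\le2e^{-(t-\tau)}\|w^-(\cdot,\tau)\|_{L^\infty(G)}\qquad(t>\tau)
\]
in each of the following cases.
\begin{itemize}
\item[(a)] $|G|<\sigma_0$.
\item[(b)] There are $m>0$ and a connected open set $D\subset G$ containing a ball of radius $2\rho$, such that $|G\setminus\overline D|<\sigma(\rho)$, $\operatorname{dist}(\overline D,\partial G)\ge d$, and
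\[
w\ge m\ \text{ on }\overline D\times[\tau,\tau+8],\qquad\|w^-(\cdot,\tau)\|_{L^\infty(G)}\le\vartheta(\rho,d)\,m.
\]
\end{itemize}
\end{lemma}

The second is a special case of the unique continuation theorem of Saut and Scheurer \cite{SS}.

\begin{lemma}\label{UC}
Let $G\subset\R^n$ be a domain and $w\in\mathcal S(G\times\R)$. If $w=0$ on $G'\times\R$ for some nonempty open set $G'\subset G$, then $w\equiv0$.
\end{lemma}

\subsection{Limit solutions}

Let $u$ be a solution as in Theorem \ref{thm2}. By \cite[Proposition 2.7]{P07}, $u$ is uniformly H\"older continuous on $\overline\Omega\times[1,\infty)$ in case (a), and on $\overline\Omega\times\R$ in case (b). Let $\mathcal U$ be the set of all locally uniform limits on $\overline\Omega\times\R$ of sequences $u(\cdot,\cdot+t_j)$, where $t_j\to\infty$ in case (a) and $t_j\to-\infty$ in case (b). Every such sequence has a convergent subsequence. The set $\mathcal U$ is invariant under time shifts, and its elements are bounded, nonnegative and zero on $\partial\Omega\times\R$. It suffices to prove that every $U\in\mathcal U$ is even.

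Let $R_1,R_2$ be maps of the form $(x_1,x')\mapsto(\pm x_1+c,x')$. By (B2)--(B3), $u\circ R_1-u\circ R_2$ satisfies \eqref{ineq} wherever it is defined. By interior $L^{n+3}$ estimates, the convergence to $U\in\mathcal U$ also holds weakly in $W^{2,1}_{n+3,\rm loc}$, and the gradients converge locally uniformly. Hence
\begin{equation}\label{diff}
U\circ R_1-U\circ R_2\in\mathcal S\big((R_1^{-1}\Omega\cap R_2^{-1}\Omega)\times\R\big).
\end{equation}
For $\lambda\in[0,\ell)$, both $V_\lambda u$ and $V_\lambda U$ are nonnegative on $\partial\Omega_\lambda$.

For case (a), the next alternative is essentially contained in \cite{P07}. We give a short proof that covers both cases.

\begin{lemma}\label{alt}
At least one of the following holds.
\begin{itemize}
\item[(i)] $V_\lambda U\ge0$ in $\Omega_\lambda\times\R$ for all $\lambda\in[0,\ell)$ and all $U\in\mathcal U$.
\item[(ii)] There is $\lambda\in(0,\ell)$ such that $V_\lambda U\equiv0$ in $\Omega_\lambda\times\R$ for all $U\in\mathcal U$.
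\end{itemize}
\end{lemma}

\begin{proof}
Call $\lambda$ \emph{admissible} if $V_\lambda U\ge0$ in $\Omega_\lambda\times\R$ for all $U\in\mathcal U$. Lemma \ref{persist}(a), with $\tau\to-\infty$, shows that every $\lambda$ close to $\ell$ is admissible. Let $\lambda_0$ be the infimum of those $\lambda>0$ for which all of $[\lambda,\ell)$ is admissible. By continuity, $\lambda_0$ is admissible. If $\lambda_0=0$, then (i) holds.

Suppose that $\lambda_0>0$ and that $V_{\lambda_0}U\not\equiv0$ for some $U\in\mathcal U$. Since $\Omega_{\lambda_0}$ is connected, the strong maximum principle and a time shift allow us to assume that $V_{\lambda_0}U>0$ in $\Omega_{\lambda_0}\times[0,\infty)$. Choose $\rho>0$ and a connected open set $D\Subset\Omega_{\lambda_0}$ that contains a ball of radius $2\rho$ and satisfies $|\Omega_{\lambda_0}\setminus\overline D|<\sigma(\rho)/2$. Let $d=\operatorname{dist}(\overline D,\partial\Omega_{\lambda_0})$, and let $2m>0$ be the minimum of $V_{\lambda_0}U$ on $\overline D\times[0,8]$.

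Let $u(\cdot,\cdot+t_j)\to U$. By the uniform continuity of $u$, there is $\varepsilon\in(0,\lambda_0)$ such that for all $\lambda\in[\lambda_0-\varepsilon,\lambda_0]$ and all large $j$, we have $|\Omega_\lambda\setminus\overline D|<\sigma(\rho)$ and
\[
V_\lambda u\ge m\ \text{ on }\overline D\times[t_j,t_j+8],\qquad\|(V_\lambda u)^-(\cdot,t_j)\|_{L^\infty(\Omega_\lambda)}\le\vartheta(\rho,d)\,m.
\]
Lemma \ref{persist}(b) gives
\[
\|(V_\lambda u)^-(\cdot,t)\|_{L^\infty(\Omega_\lambda)}\le2\vartheta(\rho,d)\,m\,e^{-(t-t_j)}\qquad(t>t_j).
\]
Let $t\to\infty$ in case (a), and $j\to\infty$ in case (b). In both cases every $\lambda\in[\lambda_0-\varepsilon,\lambda_0]$ is admissible, which contradicts the definition of $\lambda_0$. So (ii) holds with $\lambda=\lambda_0$.
\end{proof}

\subsection{Asymptotic symmetry}

Write $\tilde U=U\circ P_0$. In case (ii), the tip of $\Omega$ is reflected onto a set of interior minima of $U$, so the Cauchy data of $U$ vanish at the tip. We use this to compare $U$ with $\tilde U$. For equilibria, unique continuation arguments of this type were introduced by Pol\'a\v{c}ik \cite{P12,P14}.

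\begin{proposition}\label{tip}
Let $U\in\mathcal U$ and $\lambda,\tilde\lambda\in(0,\ell)$. If $V_\lambda U\equiv0$ in $\Omega_\lambda\times\R$ and $V_{\tilde\lambda}\tilde U\equiv0$ in $\Omega_{\tilde\lambda}\times\R$, then $U=\tilde U$.
\end{proposition}

\begin{proof}
Let $\eta=\min\{\lambda,\tilde\lambda,\ell-\lambda,\ell-\tilde\lambda\}$. Choose an open ball $B'\subset\R^{n-1}$ with $\{\ell-\eta\}\times B'\subset\Omega$, and put $Z=(\ell-\eta,\ell+\eta)\times B'$. For $n=1$, omit $B'$. The set $Z$ meets $\Omega$ and lies in $\{x_1>\max\{\lambda,\tilde\lambda\}\}$. Since $[-\ell+\eta,\ell-\eta]\times B'\subset\Omega$, both $P_\lambda Z$ and $P_{\tilde\lambda}Z$ are contained in $\Omega$. By \eqref{diff},
\[
w:=U\circ P_\lambda-\tilde U\circ P_{\tilde\lambda}\in\mathcal S(Z\times\R).
\]
On $(Z\cap\overline\Omega)\times\R$ we have $U\circ P_\lambda=U$ and $\tilde U\circ P_{\tilde\lambda}=\tilde U$. Thus $U\circ P_\lambda$ and $\tilde U\circ P_{\tilde\lambda}$ vanish on $\Gamma:=(Z\cap\partial\Omega)\times\R$. They are nonnegative and $C^1$ in $x$ throughout $Z$, so their gradients vanish on $\Gamma$ too. Hence $w=0$ and $\nabla w=0$ on $\Gamma$.

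We claim that $\mathbf 1_\Omega w\in\mathcal S(Z\times\R)$. Suppose that $y$ is continuous on $Z\times\R$, vanishes on $\Gamma$, and has a weak derivative $\partial y\in L^{n+3}_{\rm loc}$ in some coordinate direction. The truncation $y_\varepsilon=(y-\varepsilon)^+-(y+\varepsilon)^-$ vanishes near $\Gamma$. Therefore
\[
\partial(\mathbf 1_\Omega y_\varepsilon)=\mathbf 1_\Omega\mathbf 1_{\{|y|>\varepsilon\}}\partial y.
\]
Letting $\varepsilon\to0$, and using that $\partial y=0$ a.e.\ on $\{y=0\}$, we get $\partial(\mathbf 1_\Omega y)=\mathbf 1_\Omega\partial y$. Applying this to $y=w$ and to $y=w_{x_i}$, $1\le i\le n$, proves the claim.

The function $\mathbf 1_\Omega w$ vanishes where $x_1>\ell$. By Lemma \ref{UC}, it vanishes in all of $Z\times\R$. So $U=\tilde U$ on $(Z\cap\Omega)\times\R$. Since $U-\tilde U\in\mathcal S(\Omega\times\R)$, a second application of Lemma \ref{UC} gives $U=\tilde U$.
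\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The function $\tilde u=u\circ P_0$ also solves \eqref{main}, and its set of limit solutions is $\{\tilde U:U\in\mathcal U\}$. Apply Lemma \ref{alt} to $u$ and to $\tilde u$, and fix $U\in\mathcal U$.

If (i) holds for both, then $V_0U=\tilde U-U$ and $V_0\tilde U=U-\tilde U$ are nonnegative in $\Omega_0\times\R$, so $U=\tilde U$. If (ii) holds for both, then $U=\tilde U$ by Proposition \ref{tip}.

In the remaining case we may assume that (ii) holds for $u$, with some $\lambda$, and that (i) holds for $\tilde u$. Choose $y'$ such that $\{x_1:(x_1,y')\in\Omega\}=(-y_1,y_1)$ with $y_1>\lambda$. Put $z_1=2\lambda-y_1$, so that $|z_1|<y_1$. By (ii) and the boundary condition,
\[
U(z_1,y',t)=U(y_1,y',t)=0\qquad(t\in\R).
\]

Suppose first that $z_1>0$. The function $U-\tilde U$ is nonnegative in $\Omega_0\times\R$. At $(z_1,y',t)$ it equals $-\tilde U\le0$, so it vanishes there for every $t$. The strong maximum principle gives $U=\tilde U$.

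Suppose next that $z_1\le0$. Then $\tilde U(|z_1|,y',t)=0$. By (i), $\tilde U$ is nonincreasing in $x_1$ in $\Omega_0$, so it vanishes on $[|z_1|,y_1]\times\{y'\}\times\R$. Fix $\tilde\lambda\in(|z_1|,y_1)$. The nonnegative function $V_{\tilde\lambda}\tilde U$ then vanishes at a point of $\Omega_{\tilde\lambda}$ for every $t$. By the strong maximum principle it vanishes identically, and Proposition \ref{tip} again gives $U=\tilde U$.
\end{proof}

\section{Asymptotically symmetric equations}\label{sec4}

We place copies of the solution from Theorem \ref{thm1} at widely separated times. Between them the amplitude is made so small that a weak forcing can pass from one copy to the next. To our knowledge, the idea of restarting a solution by a decaying forcing goes back to the example in \cite{FP12}.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm1}, after a cut-off if $n=1$, there are a domain $\Omega$ satisfying (B1) and a function $f_*(x',u)$ satisfying (B2)--(B3) for which \eqref{main} has an entire solution $U$ with $0<U\le M_*$ in $\Omega\times\R$ and $U(\cdot,0)$ not even. By interior estimates, $U_t$, $\nabla U$ and $D^2U$ are bounded on $\Omega'\times\R$ for each $\Omega'\Subset\Omega$.

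Let $K=3\gamma$. For $j\ge1$ put
\[
a_j(t)=\operatorname{sech}\big(K(t-2^j)\big),\qquad U_j(x,t)=U(x,t-2^j),
\]
and define
\[
a=\sum_{j\ge1}a_j,\qquad u=\sum_{j\ge1}a_jU_j,\qquad f(x',t,s)=a(t)f_*\Big(x',\frac s{a(t)}\Big)+\frac{a'(t)}{a(t)}s.
\]
The series may be differentiated termwise. The function $a$ is positive and bounded, and $|a_j'|\le Ka_j$. Hence $f$ satisfies (B2)--(B3), with Lipschitz constant $\beta+K$. The function $u$ is bounded, positive in $\Omega$ and zero on $\partial\Omega$.

With $\bar u=u/a$, the function $u$ solves \eqref{forced} for
\[
k=\sum_ja_j\big(f_*(x',U_j)-f_*(x',\bar u)\big)+\sum_ja_j'(U_j-\bar u).
\]
Since $|U_j-\bar u|\le M_*a^{-1}\sum_{i\ne j}a_i$, we have for every index $l$
\[
|k|\le(\beta+K)\frac{M_*}a\sum_j\sum_{i\ne j}a_ia_j\le2(\beta+K)M_*\sum_{i\ne l}a_i.
\]
Given $t\ge2$, choose $l$ so that $2^l$ is nearest to $t$. Then $|t-2^i|\ge t/3$ for all $i\ne l$. The points $2^i$ are at least $2$ apart, so
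\[
\sum_{i\ne l}a_i(t)\le Ce^{-Kt/3}=Ce^{-\gamma t}.
\]
This gives the bound on $k$. At $t=2^l$ it also gives $\|u(\cdot,2^l)-U(\cdot,0)\|_{L^\infty(\Omega)}\to0$ as $l\to\infty$. The limit $U(\cdot,0)$ is positive in $\Omega$ and not even.
\end{proof}

\section{Applications}\label{sec5}

We first consider the diffusive logistic equation with constant-yield harvesting,
\begin{equation}\label{harvest}
u_t=u_{xx}+u(1-u)-c\quad\text{in }(-\ell,\ell)\times\R,\qquad u(\pm\ell,t)=0.
\end{equation}
Here $u$ is the density of a population in a habitat with a hostile boundary, and $c>0$ is the harvesting rate. For $g_0(u)=u(1-u)-\frac3{16}$ we have
\[
G_0(s)=-\tfrac s3\big(s-\tfrac34\big)^2,\qquad g_0'\big(\tfrac34\big)=-\tfrac12.
\]
So (A1)--(A2) hold with $b=\frac34$. Taking $\delta=\frac3{16}-c$ and $\ell=3p$ in Theorem \ref{thm1}, we obtain the following.

\begin{theorem}
There is $c_*\in(0,\frac3{16})$ with the following property. Let $c\in(c_*,\frac3{16})$, let $s_c$ be the least positive zero of $2cs-s^2+\frac23s^3$, and let
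\[
\ell=3\int_0^{s_c}\frac{ds}{\sqrt{2cs-s^2+\frac23s^3}}.
\]
Then \eqref{harvest} has a bounded positive entire solution with $U(-x,t)<U(x,t)$ for all $0<x<\ell$ and $t\in\R$.
\end{theorem}

Next, let the growth and harvesting rates vary in time and across the habitat:
\begin{equation}\label{season}
u_t=\Delta u+u\big(\alpha(x',t)-u\big)-c(x',t)\quad\text{in }\Omega\times(0,\infty),\qquad u=0\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
We assume that $\alpha$ and $c\ge0$ are bounded and continuous. Large constants are supersolutions, so every global nonnegative solution is bounded for $t\ge1$. After a cut-off for large $u$, the nonlinearity satisfies (B2)--(B3). Theorem \ref{thm2} therefore gives our last result.

\begin{theorem}
Let $\Omega$ be a bounded convex domain that is symmetric about $\{x_1=0\}$. Every global nonnegative solution of \eqref{season} satisfies
\[
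\lim_{t\to\infty}\sup_{x\in\Omega}|u(x_1,x',t)-u(-x_1,x',t)|=0.
\]
In particular, every nonnegative time-periodic solution of \eqref{season} is even in $x_1$, whether or not it has interior zeros.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Babin94} A. V. Babin, Symmetrization properties of parabolic equations in symmetric domains, J. Dynam. Differential Equations 6 (1994), 639--658.

\bibitem{Babin95} A. V. Babin, Symmetry of instabilities for scalar equations in symmetric domains, J. Differential Equations 123 (1995), 122--152.

\bibitem{BS} A. V. Babin and G. R. Sell, Attractors of non-autonomous parabolic equations and their symmetry properties, J. Differential Equations 160 (2000), 1--50.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CP} J. Carr and R. L. Pego, Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$, Comm. Pure Appl. Math. 42 (1989), 523--576.

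\bibitem{FP12} J. F\"oldes and P. Pol\'a\v{c}ik, On asymptotically symmetric parabolic equations, Netw. Heterog. Media 7 (2012), 673--689.

\bibitem{FP15} J. F\"oldes and P. Pol\'a\v{c}ik, Equilibria with a nontrivial nodal set and the dynamics of parabolic equations on symmetric domains, J. Differential Equations 258 (2015), 1859--1888; arXiv:1311.7050.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HP} P. Hess and P. Pol\'a\v{c}ik, Symmetry and convergence properties for non-negative solutions of nonautonomous reaction-diffusion problems, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 573--587.

\bibitem{OSS} S. Oruganti, J. Shi and R. Shivaji, Diffusive logistic equation with constant yield harvesting, I: Steady states, Trans. Amer. Math. Soc. 354 (2002), 3601--3619.

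\bibitem{P07} P. Pol\'a\v{c}ik, Estimates of solutions and asymptotic symmetry for parabolic equations on bounded domains, Arch. Ration. Mech. Anal. 183 (2007), 59--91.

\bibitem{P12} P. Pol\'a\v{c}ik, On symmetry of nonnegative solutions of elliptic equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 1--19.

\bibitem{P14} P. Pol\'a\v{c}ik, On the multiplicity of nonnegative solutions with a nontrivial nodal set for elliptic equations on symmetric domains, Discrete Contin. Dyn. Syst. 34 (2014), 2657--2667.

\bibitem{PT} P. Pol\'a\v{c}ik and S. Terracini, Nonnegative solutions with a nontrivial nodal set for elliptic equations on smooth symmetric domains, Proc. Amer. Math. Soc. 142 (2014), 1249--1259.

\bibitem{SS} J.-C. Saut and B. Scheurer, Unique continuation for some evolution equations, J. Differential Equations 66 (1987), 118--139.

\end{thebibliography}

\end{document}
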